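# Weyl laws for quantized tori with random potentials: beyond the symmetry assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoni proved a probabilistic Weyl law for quantized tori with a small random potential, assuming that the symbol is even in $\xi$. We replace this assumption by a condition on the Poisson bracket $\{p,\bar p\}$, which is necessary and sufficient for irreducible analytic symbols. For nondegenerate finite-range symbols we find the limiting eigenvalue distribution in every dimension, whether or not it is the Weyl law. In the even case we improve Bertoni's error term, probability bound and class of potentials, and we reach the optimal range of couplings.

## 1. Introduction

### 1.1 Setting and previous results

Let $\mathbb T=\mathbb R/\mathbb Z$, $\Lambda=(\mathbb Z/N\mathbb Z)^d$ and $n=N^d$. Throughout, $N$ is large. Let $p\sim p_0+N^{-1}p_1+\cdots$ in $C^\infty(\mathbb T^{2d})$, and write
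$$p=\sum_{m\in\mathbb Z^d}a_m^N(x)e^{2\pi i m\cdot\xi},\qquad p_0=\sum_{m\in\mathbb Z^d}a_m(x)e^{2\pi i m\cdot\xi}.$$
The Weyl quantization $P=p_N$ acts on $\ell^2(\Lambda)$ by
$$(Pv)(k)=\sum_m a_m^N\Big(\frac{k+m/2}N\Big)v(k+m).$$
For a diagonal matrix $W$, let $\mu_N$ be the normalized eigenvalue counting measure of $P+W$. The *Weyl law* is the statement $\mu_N\to\mu_0:=(p_0)_*(dx\,d\xi)$ weakly. Quantitative versions use the condition
$$\operatorname{vol}\{|p_0-z|^2\le t\}\le Ct^\kappa\quad(t>0),\qquad\text{where }0<\kappa\le1.\tag{V}$$

For full random matrices in place of $W$, the Weyl law is due to Christiansen–Zworski [CZ] and Vogel [V]. In [CZ] it is suggested that diagonal noise should suffice. The best result I know in that direction is due to Bertoni [B], who adapts Sjöstrand's method [S]. He assumes
$$p(x,-\xi)=p(x,\xi)\tag{S}$$
and takes $W=C^{-1}\tau_0N^{-2d}\operatorname{diag}(q)$ with $e^{-N^{\kappa/2}}\le\tau_0\lesssim N^{-1/2}$. The vector $q$ has density proportional to $e^\Phi$, where $|\nabla\Phi|=O(N^M)$, on a ball in $\mathbb C^n$ of radius $N^{(d-\kappa)/2}\lesssim R\lesssim N^d$.

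Let $\Gamma$ be a bounded simply connected Lipschitz domain with (V) holding near $\partial\Gamma$, and put $\Gamma_r=\partial\Gamma+D(0,r)$. Bertoni proves
$$|\mu_N(\Gamma)-\mu_0(\Gamma)|\le C\big(\mu_0(\Gamma_r)+t/r\big)$$
for
$$t\gg\varepsilon_0:=N^{-d/2}+(N^{-d}\log N+N^{-\kappa})\big(\log(1/\tau_0)+\log^2N\big),$$
with failure probability $O(r^{-1})\varepsilon_0N^{M+3d}e^{-t/(C\varepsilon_0)}$. He also proves $\mu_N\to\mu_0$ in probability.

### 1.2 The potentials and the form of the estimates

Fix $\gamma\in(0,1]$ and $K\ge1$. Let $0<\delta\le w$ depend on $N$, with $w\to0$. A random diagonal matrix $W$ is *admissible* if $\|W\|\le w$ and its law is at most $K$ times a mixture of product probability measures whose factors $\nu$ satisfy
$$\sup_{a\in\mathbb C}\int|\zeta-a|^{-\gamma}d\nu(\zeta)\le\delta^{-\gamma}.\tag1$$
There are two main examples.

- **Independent entries.** Take $W=g_N\operatorname{diag}(q_j)$ with $g_N\to0$, where the $q_j$ are bounded, i.i.d., and $\sup_a\mathbb P(|q_j-a|\le r)\le Cr^s$ for some $s>0$. Then (1) holds for $\gamma<s$ with $\delta\asymp w\asymp g_N$. This includes real potentials and Cantor-type laws.
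- **Bertoni's potentials.** These are admissible with $\gamma=1$, $K=2$, $w=1/N$ and $\delta=\tau_0N^{-O(1)}$ (see §3).

Put
$$\ell_N(z)=\frac1n\log|\det(P+W-z)|,\qquad U_0(z)=\int_{\mathbb T^{2d}}\log|p_0-z|,$$
$$\alpha=N^{-1}+w,\qquad \varepsilon_N(c)=\alpha^c\log(1/\delta).$$
We prove estimates of the following form, for admissible $W$ and some $c\in(0,1]$:
$$\mathbb E\exp\big(\gamma n|\ell_N(z)-U(z)|\big)\le K\exp\big(Cn\,\varepsilon_N(c)\big).\tag2$$

**Lemma 1.** *Let $U\in L^1_{\rm loc}(\mathbb C)$ and $\mu=\Delta U/2\pi$.*

*(a) Suppose that $\varepsilon_N(c)\to0$ and that, for almost every fixed $z$, (2) holds for large $N$ with $C=C(z)$. Then $\mu$ is a probability measure and $\mu_N\to\mu$ almost surely.*

*(b) Suppose that $\mu\ge0$, that $\Gamma$ is a bounded Lipschitz domain, and that (2) holds uniformly on $\Gamma_{r_0}$. Then for $0<r\le r_0$ and $t\ge\varepsilon_N(c)$,*
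$$|\mu_N(\Gamma)-\mu(\Gamma)|\le\mu(\Gamma_r)+Ct/r\quad\text{with probability at least }1-2Ke^{-nt}.$$

### 1.3 New results

**Theorem A (even symbols).** *Assume (S).*

*(i) Estimate (2) holds with $U=U_0$ and $c=\kappa$, uniformly on every compact set on which (V) holds uniformly.*

*(ii) If $\varepsilon_N(1)\to0$, the Weyl law holds almost surely, without assuming (V). For independent entries this covers all couplings $e^{-o(N)}\le g_N=o(1)$.*

*(iii) The bound $e^{-o(N)}$ is optimal. For $d=1$, $p=e^{2\pi ix}+\cos2\pi\xi$ and any $s>0$, the Weyl law fails for every sequence with $\|W\|\le e^{-sN}$.*

Theorem A contains the main theorem of [B]. In that setting it replaces $\varepsilon_0$ by $N^{-\kappa}\log(N/\tau_0)$ and the failure probability by $4e^{-N^dt}$. For the Scottish flag example of [B], the error $N^{-1/6}$ becomes $N^{-1/2}\sqrt{\log N}$. This is the power of $N$ that [V] obtains for full Gaussian noise.

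We now drop (S). Write $\{a,b\}=\nabla_\xi a\cdot\nabla_xb-\nabla_xa\cdot\nabla_\xi b$. Call $p_0$ **flux-free** if
$$\int_{\mathbb T^d}f(p_0(x,\xi))\,\{p_0,\bar p_0\}(x,\xi)\,d\xi=0\qquad\text{for all }x\in\mathbb T^d,\ f\in C(\mathbb C).$$
Call $p_0$ **irreducible** if, for every $x$, the set $\{m:a_m(x)\ne0\}$ generates $\mathbb Z^d$ as a semigroup. This holds, for instance, if the nearest-neighbour coefficients have no zeros.

Irreducibility is an open and dense condition. For density, choose a finite set $S$ that still generates after any $d$ of its elements are deleted, and add small generic constants to the $a_m$ with $m\in S$. By Sard's theorem, no $d+1$ of these coefficients then vanish together.

**Theorem B (criterion for the Weyl law).**

*(i) Let $p_0$ be irreducible and flux-free. Then (2) holds with $U=U_0$ and $c=\kappa/3$, uniformly on every compact set on which (V) holds uniformly. If $\varepsilon_N(1/3)\to0$, the Weyl law holds almost surely, without assuming (V).*

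*(ii) Let $p$ be analytic in $\xi$, meaning that $|a_m^N|\le Ce^{-\sigma|m|}$ for some $\sigma>0$. If $p_0$ is not flux-free, there is a smooth real function $G$ such that*
$$\limsup_{N\to\infty}\int G\,d\mu_N<\int G\,d\mu_0$$
*for every sequence of diagonal matrices with $\|W\|\to0$.*

*Thus, for irreducible symbols analytic in $\xi$ and $\varepsilon_N(1/3)\to0$, the Weyl law holds if and only if $p_0$ is flux-free.*

**Theorem C (the limit in general).** *Let $p_0$ be irreducible. Let $\Pi$ be a lattice polytope such that $a^N_m=0$ for $m\notin\Pi$, and such that $a_m$ has no zeros whenever $m$ is a vertex of $\Pi$. Define*
$$U_*(z)=\inf_{u\in C^\infty(\mathbb T^d;\mathbb R)}\int_{\mathbb T^{2d}}\log\Big|\sum_ma_m(x)e^{m\cdot\nabla u(x)}e^{2\pi im\cdot\xi}-z\Big|\,dx\,d\xi.$$
*There is $c=c(\Pi)>0$ such that (2) holds with $U=U_*$, locally uniformly in $z$. If $\varepsilon_N(c)\to0$, then $\mu_N\to\Delta U_*/2\pi$ almost surely.*

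**Examples** (verified in §5). Every symbol $H(x,\xi)+V(x)$ with $H$ real and $V$ complex is flux-free. So Theorem B gives the Weyl law for magnetic lattice Schrödinger operators $\sum_i\cos2\pi(\xi_i-A_i(x))+V(x)$ with complex $V$, which in general violate (S). For the Hatano–Nelson type symbol
$$2e^{2\pi i\xi_1}+e^{-2\pi i\xi_1}+\sum_{i\ge2}\cos2\pi\xi_i+V(x),\tag3$$
the Weyl law holds exactly when $V$ does not depend on $x_1$. Theorem C gives the limit for every $V$.

The exponents in Theorems B and C are not optimized, although they cover all polynomially small and some stretched-exponentially small couplings. Potentials with atoms are not treated.

### 1.4 Method and credit

The key step, Theorem 3, shows that diagonal noise regularizes a determinant after an optimal diagonal similarity. Its proof uses Gurvits' capacity method [G], in a form close to [AO, SV], and fractional moments as in [AM]. Han and Song [HS] compare log-determinants with second moments in a different model, where the noise has a variance profile.

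Diagonal similarities are the imaginary gauge transformations of [HN]. Upper bounds on determinants by complex deformation go back to [MS]. In the physics literature, minimized Ronkin functions were proposed for constant coefficients with open boundary conditions [WSW] and for piecewise constant rings in dimension one [XWDY]. Theorem C is a rigorous formula of this kind for variable coefficients in any dimension.

## 2. Diagonal noise and arbitrary matrices

For an $n\times n$ matrix $A$, $\eta>0$ and $\phi\in\mathbb R^n$, put
$$(A_\phi)_{jk}=A_{jk}e^{\phi_k-\phi_j},\qquad F_\eta(A)=\tfrac12\log\det(\eta^2+AA^*),\qquad \Psi_\eta(A)=\inf_\phi F_\eta(A_\phi).$$
Write $A[I,J]$ for submatrices, $A[I]=A[I,I]$, and $\phi(I)=\sum_{j\in I}\phi_j$. By Cauchy–Binet,
$$e^{2F_\eta(A_\phi)}=\sum_{|I|=|J|}\eta^{2(n-|I|)}|\det A[I,J]|^2e^{2\phi(J)-2\phi(I)}.\tag4$$
We use the following facts.

- **(F1)** By (4), $F_\eta(A_\phi)$ is jointly convex in $(\log\eta,\phi)$. Hence $\Psi_\eta(A)$ is convex in $\log\eta$. Also $\Psi_\eta(A)\ge\max(n\log\eta,\log|\det A|)$.
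- **(F2)** If $A^T=A$, then $(A_\phi)^T=A_{-\phi}$. So $F_\eta(A_\phi)$ is even and convex in $\phi$, and $\Psi_\eta(A)=F_\eta(A)$.
- **(F3)** Weyl's inequality for singular values gives $|F_\eta(A+E)-F_\eta(A)|\le n\|E\|/\eta$. The same holds for $\Psi_\eta$ when $E$ is diagonal.
- **(F4)** By (4), $F_\eta(A)\ge F_\eta(A[\Omega])+(n-|\Omega|)\log\eta$ for every index set $\Omega$.

**Lemma 2.** *For all $\theta,\rho>0$,*
$$e^{2\Psi_{\theta\rho}(A)}\le(1+\theta^2)^n\sum_S\rho^{2|S|}|\det A[S^c]|^2.$$

*Proof.* Call a polynomial *stable* if it is identically zero, or has no zero with all variables in the open upper half-plane. Stability is preserved by differentiation and by setting a variable equal to a real number. This follows from the Gauss–Lucas and Hurwitz theorems.

Put $\eta=\theta\rho$ and
$$g(x,y)=\det\big(\eta^2\operatorname{diag}(x)+A^*\operatorname{diag}(y)A\big)=\sum_{|I|=|J|}\eta^{2(n-|I|)}|\det A[I,J]|^2\prod_{j\notin J}x_j\prod_{i\in I}y_i.$$
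This polynomial is multi-affine with nonnegative coefficients. It is stable, because the matrix has positive definite imaginary part when all variables lie in the upper half-plane. By (4) with $t_i=e^{-2\phi_i}$,
$$\operatorname{cap}(g):=\inf_{t_i>0}\frac{g(t,t)}{\prod_it_i}=e^{2\Psi_\eta(A)}.$$
Define
$$T_ig=\big((1+\theta^{-2})\partial_{x_i}+(1+\theta^2)\partial_{y_i}\big)g\,\big|_{x_i=y_i=0}.$$
This operator preserves stability: substitute $(x_i,y_i)=((1+\theta^{-2})s,(1+\theta^2)s)$, differentiate in $s$, and set $s=0$.

Give all other variables positive values. Then $g=a+bx_i+cy_i+a'x_iy_i$ is stable. This forces $aa'\le bc$, since otherwise $x_i=\sqrt{-1}$ gives a root $y_i$ in the upper half-plane. Hence
$$\inf_{t>0}\frac{a+(b+c)t+a't^2}t=b+c+2\sqrt{aa'}\le(1+\theta^{-2})b+(1+\theta^2)c=T_ig.$$
So $\operatorname{cap}(g)\le\operatorname{cap}(T_ig)$, and by induction $\operatorname{cap}(g)\le T_1\cdots T_ng$. Only terms with $I=J$ survive in the last expression. Taking $S=J^c$, it equals the claimed right side. ∎

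From now on, $\eta_0=\delta^{2+1/\gamma}$.

**Theorem 3.** *Let $A$ be any matrix and let $W$ be admissible, with $\delta\le1$. Then $D:=\Psi_{\eta_0}(A+W)-\log|\det(A+W)|$ satisfies*
$$D\ge0,\qquad \mathbb Ee^{\gamma D}\le Ke^{2n\delta}.$$

*Proof.* The first claim is (F1). For the second, it suffices to treat a product law with $K=1$. Let $f_S=\det(A+W)[S^c]$, which does not depend on $W_j$ for $j\in S$. For $j\notin S$, it is affine in $W_j$ with slope $f_{S\cup\{j\}}$. So (1) gives
$$\mathbb E_{W_j}|f_S|^{-\gamma}\le\delta^{-\gamma}|f_{S\cup\{j\}}|^{-\gamma}.$$
Since the empty determinant is $1$, every $f_S$ is almost surely nonzero. Integrating successively over the $W_j$ with $j\in S$ gives $\mathbb E|f_S/f_\emptyset|^\gamma\le\delta^{-\gamma|S|}$.

Apply Lemma 2 with $\theta=\delta$ and $\rho=\delta^{1+1/\gamma}$. By subadditivity of $t\mapsto t^{\gamma/2}$,
$$\mathbb Ee^{\gamma D}\le(1+\delta^2)^{n/2}\sum_S(\rho/\delta)^{\gamma|S|}=(1+\delta^2)^{n/2}(1+\delta)^n\le e^{2n\delta}.\qquad∎$$

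**Remark.** If $A^T=A$, then (F2) gives $e^D\ge\eta_0\|(A+W)^{-1}\|$. Since $\delta$ may be decreased in (1),
$$\mathbb E\|(A+W)^{-1}\|^\gamma\le e^2K\min(\delta,1/n)^{-2\gamma-1}.$$
This bound is polynomial, whereas the iteration in [B] loses a factor $N^{O(\log N)}$.

**Corollary 4.** *Let $A=P-z$. Each of the following conditions implies (2).*

*(a) For all diagonal $W$ with $\|W\|\le w$,*
$$\log|\det(A+W)|\le nU(z)+Cn\varepsilon_N(c),\qquad \Psi_{\eta_0}(A+W)\ge nU(z)-Cn\varepsilon_N(c).$$

*(b) For some $\eta\in[w,1]$ with $w/\eta\le\alpha^c$, we have $|\Psi_t(A)-nU(z)|\le Cn\alpha^c$ for $t=\eta$ and $t=2\eta$.*

*Proof.* Under (a), $n|\ell_N(z)-U(z)|\le D+Cn\varepsilon_N(c)$. Theorem 3 gives (2), since $\delta\le\varepsilon_N(c)$.

Under (b), (F3) gives the same two estimates for $A+W$. The first inequality of (a) follows from (F1). The second follows from convexity in $\log\eta$, which gives
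$$\Psi_{\eta_0}\ge\Psi_\eta-(\Psi_{2\eta}-\Psi_\eta)\log_2(\eta/\eta_0).\qquad∎$$

## 3. Eigenvalue counting and the even case

**Proof of Lemma 1.** (a) By Markov's inequality, Borel–Cantelli and Fubini, almost surely $\ell_N\to U$ almost everywhere. The $\mu_N$ are supported in a fixed disc, so the $\ell_N$ are bounded in $L^2_{\rm loc}$. The convergence therefore holds in $L^1_{\rm loc}$. Now apply $\Delta/2\pi$.

(b) Choose smooth functions $0\le f_-\le1_\Gamma\le f_+\le1$ that equal $1_\Gamma$ outside $\Gamma_{r/2}$ and satisfy $|\Delta f_\pm|\le Cr^{-2}$. Then $\|\Delta f_\pm\|_{L^1}\le C/r$. Let $X_\pm$ be the average of $|\ell_N-U|$ with weight $|\Delta f_\pm|$. Then
$$|\mu_N(\Gamma)-\mu(\Gamma)|\le\mu(\Gamma_r)+Cr^{-1}\max(X_+,X_-).$$
Jensen's inequality and (2) give $\mathbb Ee^{\gamma nX_\pm}\le Ke^{Cn\varepsilon_N(c)}$. Markov's inequality finishes the proof. ∎

**Bertoni's potentials are admissible.** Let $g$ be the density of $q$. Tile $\mathbb C^n$ by cubes $Q$ of diameter $s=N^{-M'}$, each a product of squares. Then $g\le\sum_Q(\sup_Qg)1_Q$.

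Put $\lambda=R/(R+s)$. If $Q$ meets the ball and $q\in Q$, then $\lambda q$ lies in the ball and within $2s$ of every point of $Q$. So $\sup_Qg\le e^{CsN^M}g(\lambda q)$. The dominating measure thus has mass at most $e^{CsN^M}(1+s/R)^{2n}\le2$, if $M'$ is large enough.

The uniform law on a square satisfies (1) with $\gamma=1$ and $\delta$ comparable to the side length. After scaling, this gives $\delta=\tau_0N^{-O(1)}$. Finally, $\|W\|\le C\tau_0N^{-d}\le1/N$.

**Proof of Theorem A(i), (ii).** We use the following consequence of [V, Proposition 17], recorded with its uniformity in $z$ in [B, §3.3 and §4.1]. Under (V), there is $C_0\ge2$ such that for $C_0N^{-1/2}\le t\le1/C_0$ the singular values $s_j$ of $P-z$ satisfy
$$\#\{j:s_j\le t\}\le Cnt^{2\kappa},\qquad \sum_j\log\max(s_j,t)=nU_0(z)+O\big(nt^{2\kappa}\log(1/t)\big).$$
The first bound extends trivially to larger $t$.

Take $t_0=C_0\sqrt\alpha$. Then
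$$\sum_j\frac1{\max(s_j,t_0)}=\int_{t_0}^\infty\#\{j:s_j\le t\}\frac{dt}{t^2}\le Cn\alpha^{\kappa-1}.$$
The singular values $s'_j$ of $P+W-z$ satisfy $|s_j'-s_j|\le w\le\alpha\le t_0/2$. Therefore
$$\Sigma:=\sum_j\log\max(s'_j,t_0)=nU_0(z)+O\big(n\alpha^\kappa\log(1/\alpha)\big),\qquad\#\{j:s'_j\le t_0\}\le Cn\alpha^\kappa.$$
It follows that
$$\log|\det(P+W-z)|\le\Sigma,\qquad F_{\eta_0}(P+W-z)\ge\Sigma-Cn\alpha^\kappa\log(1/\eta_0).$$
By (S), $a^N_{-m}=a^N_m$, so $P^T=P$. Now (F2) and Corollary 4(a) give (i).

By Sard's theorem almost every $z$ is a regular value of $p_0$, and at such $z$ condition (V) holds with $\kappa=1$. Lemma 1(a) gives (ii). ∎

## 4. Two lattice estimates

Consider matrices $(Bv)(k)=\sum_{m\in\mathbb Z^d}b_m(k)v(k+m)$ on $\ell^2(\Lambda)$. Distances are measured in the discrete torus. With $\mathbf e_i$ the unit vectors, put
$$\nabla_m\phi(j)=\phi_{j+m}-\phi_j,\qquad\|\nabla\phi\|_1=\sum_{i,j}|\nabla_{\mathbf e_i}\phi(j)|.$$
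Note that $\sum_j|\nabla_m\phi(j)|\le C|m|\,\|\nabla\phi\|_1$.

The convex function $\phi\mapsto F_\eta(B_\phi)$ lies above its tangent plane at $0$. This reads
$$F_\eta(B_\phi)\ge F_\eta(B)+\sum_{j,m}J_m(B,j)\nabla_m\phi(j),\tag5$$
where
$$J_m(B,j)=\operatorname{Re}\Big[b_m(j)\big(B^*(\eta^2+BB^*)^{-1}\big)_{j+m,j}\Big].$$
For a function $b(\xi)=\sum b_me^{2\pi im\cdot\xi}$, define
$$M_\eta(b)=\frac12\int\log(\eta^2+|b|^2)\,d\xi,\qquad J_m(b)=\operatorname{Re}\int\frac{b_me^{2\pi im\cdot\xi}\,\bar b}{\eta^2+|b|^2}\,d\xi.$$

**Lemma 5 (freezing coefficients).** *Fix $j\in\Lambda$, $\epsilon\ge1/N$ and $0<\eta\le1$. Suppose that for all $k$ and $m$,*
$$|b_m|,\ |b_m(k)|\le\tau_m,\qquad|b_m(k)-b_m|\le\epsilon\tau_m(1+|k-j|).$$
*Then, with $C$ depending only on $d$ and a bound for $\sum(1+|m|)\tau_m$,*
$$\Big|\tfrac12\big(\log(\eta^2+BB^*)\big)_{jj}-M_\eta(b)\Big|\le C\epsilon\eta^{-2},\qquad|J_m(B,j)-J_m(b)|\le C(1+|m|)\tau_m\epsilon\eta^{-3}.$$

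*Proof.* Let $B_0$ be the circulant matrix with coefficients $b_m$. Put
$$H=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\qquad S=(H-it)^{-1}\quad(t>0),$$
and define $H_0,S_0$ from $B_0$ in the same way. Let $\omega$ be multiplication by $1+|k-j|$. Since $\omega(k)\le(1+|m|)\omega(k+m)$, summing over $m$ gives $\|(H-H_0)\omega^{-1}\|\le C\epsilon$. Similarly $\|[\omega,H_0]\|\le C$.

For $v=(1_j,0)$ we have $\omega v=v$, so $\omega S_0v=S_0v-S_0[\omega,H_0]S_0v$. The resolvent identity now gives
$$\|(S-S_0)v\|\le C\epsilon t^{-1}\|\omega S_0v\|\le C\epsilon(t^{-2}+t^{-3}).$$
Here
$$Sv=\big(it(t^2+BB^*)^{-1}1_j,\ B^*(t^2+BB^*)^{-1}1_j\big).$$
Integrating the $j$-th entry of the first component over $t\ge\eta$ compares the logarithms for $B$ and $B_0$, with error $C\epsilon\eta^{-2}$. The second component at $t=\eta$ compares $J_m(B,j)$ with $J_m(B_0,j)$, with error $C\tau_m\epsilon\eta^{-3}$.

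For $B_0$, these two quantities are Riemann sums of mesh $1/N$ for $M_\eta(b)$ and $J_m(b)$. The integrands have Lipschitz constants $C/\eta$ and $C(1+|m|)\tau_m\eta^{-2}$ respectively. ∎

The lemma applies to $P-z$ at every $j$, with $b=p_0(j/N,\cdot)-z$, $\epsilon=1/N$ and a rapidly decreasing sequence $\tau_m$.

**Lemma 6 (coercivity).** *Let $p_0$ be irreducible, let $A=P-z$ with $z$ in a compact set, and let $\eta\le1/2$. If $F_\eta(A_\phi)\le F_\eta(A)$, then $\|\nabla\phi\|_1\le Cn\log(1/\eta)$.*

*Proof.* Let $b_m(k)$ be the coefficients of $A$. By irreducibility and compactness there are $r>0$ and $a\in(0,1)$ with the following property. Every $j$ is joined to each $j\pm\mathbf e_i$ by at most $r$ steps $k\to k+m$ with $0<|m|\le r$ and $|b_m(k)|\ge a$. Each step occurs in $O(1)$ of these paths. So it suffices, for each such $m$, to bound the sum of $\nabla_m\phi(k)$ over
$$X=\{k:|b_m(k)|\ge a,\ \nabla_m\phi(k)>0\}.$$

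Choose $r'$ with $\sum_{|m'-m|\ge r'}\tau_{m'}\le a/2$, and split $X$ into $O(1)$ sets $I$ that are $r'$-separated. Order $I+m$ as $I$ is ordered. Then $A[I,I+m]$ differs from $\operatorname{diag}(b_m(k))_{k\in I}$ by a matrix with absolute row sums at most $a/2$. By Gershgorin's theorem, $|\det A[I,I+m]|\ge(a/2)^{|I|}$. Keeping only this minor in (4) gives
$$\sum_{k\in I}\nabla_m\phi(k)\le F_\eta(A_\phi)+n\log(1/\eta)+n\log(2/a).$$
Finally, $F_\eta(A_\phi)\le F_\eta(A)\le Cn$. ∎

## 5. Proofs of Theorem B and Theorem A(iii)

For a smooth real function $G(\zeta)$ on $\mathbb C$, define the vector field
$$X_G(x)=\frac1\pi\operatorname{Im}\int G_\zeta(p_0)\nabla_\xi p_0\,d\xi.$$
Take the $x$-divergence of the integral and subtract $0=\int\operatorname{div}_\xi(G_\zeta(p_0)\nabla_xp_0)\,d\xi$. Only $\int G_{\zeta\bar\zeta}(p_0)\{p_0,\bar p_0\}\,d\xi$ remains. The bracket is purely imaginary, so
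$$\operatorname{div}X_G=\frac1{4\pi i}\int(\Delta G)(p_0)\{p_0,\bar p_0\}\,d\xi.\tag6$$
Thus $p_0$ is flux-free if and only if every $X_G$ is divergence-free.

**The examples.** If $p_0$ is even in $\xi$, the integrand of $X_G$ is odd. If $p_0=H+V(x)$ with $H$ real, the integrand is the $\xi$-gradient of a function of $(x,H)$. In both cases $X_G=0$.

For (3), the terms of the bracket with $i\ge2$ are odd in $\xi_i$, so the symbol is flux-free when $\partial_1V\equiv0$. Conversely, $\int p_0\{p_0,\bar p_0\}\,d\xi=6\pi i\,\partial_1V$.

**Proof of B(i).** Let $A=P-z$, $\eta\le1/2$ and $G(\zeta)=\frac12\log(\eta^2+|\zeta-z|^2)$. By (V),
$$0\le\int G(p_0)-U_0(z)\le C\int_0^\infty\frac{\min(t^\kappa,1)\,\eta^2}{t(t+\eta^2)}\,dt\le C\eta^{2\kappa}\log(1/\eta).$$
By Lemma 5, $F_\eta(A)=n\int G(p_0)+O(nN^{-1}\eta^{-2})$.

We next show that the linear term in (5) is small. For $t\in\mathbb R^d/N\mathbb Z^d$, put $f_m(t)=J_m(p_0(t/N,\cdot)-z)$. Then
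$$\sum_mmf_m(t)=X_G(t/N),\qquad\operatorname{Lip}f_m\le C\tau_mN^{-1}\eta^{-2},$$
with $\tau_m$ rapidly decreasing.

Let $\tilde\phi=\sum_j\phi_j\chi(\cdot-j)$, where $\chi(t)=\prod_i(1-|t_i|)_+$, be the multilinear interpolant of $\phi$. It satisfies $\|\nabla\tilde\phi\|_{L^1}\le\|\nabla\phi\|_1$. Moreover,
$$\sum_j(f_m*\chi)(j)\nabla_m\phi(j)=\int f_m(t)\big(\tilde\phi(t+m)-\tilde\phi(t)\big)dt=\int_0^1\!\!\int f_m(t-sm)\,m\cdot\nabla\tilde\phi(t)\,dt\,ds.$$
Consequently
$$\Big|\sum_jf_m(j)\nabla_m\phi(j)-\int f_m\,m\cdot\nabla\tilde\phi\Big|\le C|m|^2\operatorname{Lip}(f_m)\|\nabla\phi\|_1.$$
The integrals sum over $m$ to zero, because $\operatorname{div}X_G=0$. Using Lemma 5 to replace $J_m(A,j)$ by $f_m(j)$ in (5), we get
$$F_\eta(A_\phi)\ge F_\eta(A)-CN^{-1}\eta^{-3}\|\nabla\phi\|_1.$$

Only those $\phi$ with $F_\eta(A_\phi)\le F_\eta(A)$ matter in the infimum defining $\Psi_\eta$. So Lemma 6 gives
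$$|n^{-1}\Psi_\eta(A)-U_0(z)|\le C(\eta^{2\kappa}+N^{-1}\eta^{-3})\log(1/\eta).$$
Corollary 4(b) applies with $\eta=\alpha^{1/5}$ and $c=\kappa/3$. The almost sure statement follows from Sard's theorem and Lemma 1(a), as in §3. ∎

**Proof of B(ii).** By linearity and density, the flux-free condition fails for some nonnegative $f\in C_c^\infty(\mathbb C)$. Let $G=f*\log|\cdot|$. By (6), $v:=\operatorname{div}X_G$ is not identically zero. For smooth real $u$ with $|\nabla u|\le\sigma/4$, put
$$p^u=\sum_ma_m(x)e^{m\cdot\nabla u(x)}e^{2\pi im\cdot\xi}.$$
Then
$$\frac d{dt}\Big|_{t=0}\int G(p^{tv})=\int X_G\cdot\nabla v=-\int v^2<0.$$
Fix $u=tv$ with $t>0$ small, so that $\int G(p^u)<\int G(p_0)$. Put $\phi_k=Nu(k/N)$.

The difference $|a^N_m((k+m/2)/N)-a_m(j/N)|$ is bounded by both $Ce^{-\sigma|m|}$ and $C(1+|k-j|)/N$, hence by their geometric mean. Also
$$|\nabla_m\phi(k)|\le\sigma|m|/4,\qquad|\nabla_m\phi(k)-m\cdot\nabla u(j/N)|\le C|m|(|m|+|k-j|)/N.$$
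So Lemma 5 applies to $P_\phi-z$ with $b=p^u(j/N,\cdot)-z$, $\epsilon=N^{-1/2}$ and $\tau_m=Ce^{-\sigma|m|/8}$.

Since $\|W_\phi\|=\|W\|\to0$, (F3) gives, for fixed $\eta$ and locally uniformly in $z$,
$$\ell_N(z)\le n^{-1}F_\eta(P_\phi+W_\phi-z)=\frac12\int\log(\eta^2+|p^u-z|^2)+o(1).$$
Integrate against $f$, let $N\to\infty$, and then let $\eta\to0$. This gives $\limsup\int G\,d\mu_N\le\int G(p^u)<\int G\,d\mu_0$. ∎

**Proof of A(iii).** In the Fourier basis, $P$ is the quantization of $\hat p=e^{-2\pi i\xi}+\cos2\pi x$, which has the same measure $\mu_0$. This symbol is not flux-free, since
$$\int\hat p\,\{\hat p,\overline{\hat p}\}\,d\xi=4\pi^2i\sin2\pi x.$$
The transformed perturbation $\hat W$ need not be diagonal, but the preceding proof used only $\|\hat W_\phi\|\to0$. Choose $t$ so small that $\max u-\min u\le s/2$. Then $\|\hat W_\phi\|\le e^{-sN/2}$. ∎

## 6. Proof of Theorem C

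Let $z$ range over a compact set, let $A=P-z$, and let $\eta\le1/2$. We write $O^*(X)$ for a quantity bounded by $C\eta^{-C'}X$, where $C'$ depends only on $\Pi$. We will find $\beta,c_1\in(0,1/2]$, depending only on $\Pi$, such that
$$|n^{-1}\Psi_\eta(A)-U_*(z)|\le C\eta^\beta\qquad\text{for }N^{-c_1}\le\eta\le1/2.\tag7$$
The theorem then follows from Corollary 4(b), with $\eta=\alpha^{c_1}$ and $c=c_1\beta$, and from Lemma 1(a).

### 6.1 Ronkin functions

For a nonzero trigonometric polynomial $b$ with frequencies in $\Pi$, let $\|b\|=\max|b_m|$. For small $\beta=\beta(\Pi)>0$ we have $\int|b|^{-\beta}\le C\|b\|^{-\beta}$. In one variable this follows by factoring $b$ and using Hölder's inequality, since
$$\sup_{\zeta\in\mathbb C}\int\Big(\frac{1+|\zeta|}{|e^{2\pi i\xi}-\zeta|}\Big)^{1/2}d\xi<\infty.$$
In general, integrate one variable at a time. Since $\log(1+t)\le t^\beta/\beta$, it follows that
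$$\int\log(|b|+s)\,d\xi\le\int\log|b|\,d\xi+C(s/\|b\|)^\beta\qquad(s\ge0).\tag8$$

Put
$$b^{x,y}(\xi)=\sum_ma_m(x)e^{m\cdot y}e^{2\pi im\cdot\xi}-z,\qquad R_\eta(x,y)=M_\eta(b^{x,y}),\qquad R=R_0.$$
Thus $U_*(z)=\inf_u\int R(x,\nabla u)\,dx$.

Let $h(y)=\max_{m\in\Pi}m\cdot y$. Irreducibility puts $0$ in the interior of $\Pi$, so $h(y)\asymp|y|$. The hypothesis on the vertices gives $\|b^{x,y}\|\asymp e^{h(y)}$. Hence (8) yields, uniformly in $y$,
$$|R-h|\le C,\qquad0\le R_\eta-R\le C\eta^\beta,\qquad|R(x,y)-R(x',y)|\le C|x-x'|^\beta.\tag9$$

Both $R$ and $R_\eta$ are convex in $y$, being $\xi$-averages of plurisubharmonic functions of $y+2\pi i\xi$. By (9), their subgradients lie in $\Pi$, so they are uniformly Lipschitz in $y$. In particular, by mollification, the infimum defining $U_*$ is unchanged if Lipschitz functions $u$ are allowed. Direct differentiation gives
$$\nabla_yR_\eta(x,y)=\sum_mmJ_m(b^{x,y}).\tag{10}$$

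The next lemma lets us use only tangent planes at moderate values of $y$.

**Lemma 7.** *For every $x$ and every $Y\in\mathbb R^d$, there is $y$ with $e^{|y|}=O^*(1)$ such that*
$$R_\eta(x,y)+\nabla_yR_\eta(x,y)\cdot(Y-y)\ge R(x,Y)-C\eta(1+|Y|).$$

*Proof.* Suppress $x$ and put $v=\nabla R_\eta(Y)\in\Pi$. The function $R_\eta(y)-(1-\eta)v\cdot y$ is at least $\eta h(y)-C$, so it has a minimizer $y$. There $\nabla R_\eta(y)=(1-\eta)v$. By convexity, the left side of the claim is at least $(1-\eta)R_\eta(Y)+\eta R_\eta(y)$. The inequality now follows from (9).

It remains to bound $y$, which we may assume nonzero. If a nonempty set $S\subset\Pi\cap\mathbb Z^d$ lies in no facet, then $\max_{m\in S}(h(\omega)-m\cdot\omega)$ has a positive minimum over unit vectors $\omega$. There are finitely many such sets. So for some $c_0=c_0(\Pi)>0$, all lattice points $m\in\Pi$ with $m\cdot y>h(y)-c_0|y|$ lie in one facet. Write this facet as $\{m\cdot\nu=1\}$, where $m\cdot\nu\le1$ on $\Pi$. We may also assume $h\ge c_0|\cdot|$.

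The polynomials $e\,b^{x,y-\nu}$ and $b^{x,y}$ have the same coefficients on this facet. Their other coefficients, and $\eta$, are $O(e^{h(y)-c_0|y|})$. By (8),
$$R_\eta(y-\nu)+1\le R(y)+Ce^{-\beta c_0|y|}.$$
On the other hand, minimality gives
$$R_\eta(y-\nu)\ge R_\eta(y)-(1-\eta)v\cdot\nu\ge R(y)-1+\eta.$$
Therefore $\eta\le Ce^{-\beta c_0|y|}$. ∎

### 6.2 The upper bound in (7)

Choose $u$ with $\int R(x,\nabla u)\le U_*(z)+\eta$. By (9), $\|\nabla u\|_{L^1}\le C$. Replace $u$ by its mollification at scale $\eta$. By Jensen's inequality and (9), we now have
$$\int R(x,\nabla u)\le U_*(z)+C\eta^\beta,\qquad\|\nabla^2u\|_\infty=O^*(1).$$

Put $\phi_k=Nu(k/N)$, $y_k=\nabla u(k/N)$, $E=\operatorname{diag}(e^{h(y_k)})$ and $B=E^{-1}A_\phi$. Since $E\ge1$,
$$F_\eta(A_\phi)=\log\det E+\tfrac12\log\det(\eta^2E^{-2}+BB^*)\le\sum_kh(y_k)+F_\eta(B).$$
For $m\in\Pi$ we have $\nabla_m\phi(k)=m\cdot y_k+O^*(1/N)$. So, if $c_1$ is small, $B$ has bounded coefficients. Lemma 5 applies to it at each $j$, with $b=e^{-h(y_j)}b^{j/N,y_j}$ and $\epsilon=O^*(1/N)$. Using (8) and (9), and decreasing $c_1$ if necessary, we obtain
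$$\Psi_\eta(A)\le\sum_jR(j/N,y_j)+Cn\eta^\beta+O^*(n/N)\le n\big(U_*(z)+C\eta^\beta\big).$$

### 6.3 The lower bound in (7)

Let $\phi$ satisfy $F_\eta(A_\phi)\le F_\eta(A)$. By Lemma 6, $\|\nabla\phi\|_1\le Cn\log(1/\eta)=O^*(n)$. Put $L=\lfloor\sqrt N\rfloor$ and $Q_s=s+\{0,\dots,L-1\}^d$ for $s\in\Lambda$.

*Step 1: reduction to cubes.* Pack $\Lambda$ with cubes $Q_s$, separated by corridors whose fixed width exceeds the range of $A$. This leaves $O(n/L)$ sites uncovered. The restriction of $A_\phi$ to the union of the cubes is block diagonal. Apply (F4) and average over all translates of the packing. With $\lambda=1-O(1/L)$ the covered fraction, this gives
$$F_\eta(A_\phi)\ge\lambda L^{-d}\sum_{s\in\Lambda}F_\eta(A_\phi[Q_s])-O^*(n/L).\tag{11}$$

*Step 2: averaging $\phi$.* Put
$$\bar\phi_s=L^{-d}\sum_{j\in Q_s}\phi_j,\qquad Y_s=(\nabla_{\mathbf e_i}\bar\phi(s))_{i\le d}.$$
Then $\sum_s|Y_s|\le\|\nabla\phi\|_1$. Each second difference $\nabla_{\mathbf e_i}\nabla_{\mathbf e_l}\bar\phi$ has $\ell^1$ norm at most $2L^{-1}\|\nabla\phi\|_1$. Let $\psi$ be the multilinear interpolant of $\bar\phi$. It follows that, for $m\in\Pi\cap\mathbb Z^d$,
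$$\sum_s|\nabla_m\bar\phi(s)-m\cdot Y_s|+\sum_s\int_{s+[0,1]^d}|\nabla\psi-Y_s|=O^*(n/L).\tag{12}$$
The function $u(x)=\psi(Nx)/N$ is Lipschitz on $\mathbb T^d$, so it competes in the infimum defining $U_*$. By (9) and (12),
$$\sum_sR(s/N,Y_s)\ge nU_*(z)-CnN^{-\beta}-O^*(n/L).\tag{13}$$

*Step 3: one cube.* Let $y_s$ be given by Lemma 7 for $x=s/N$ and $Y=Y_s$, and put $b^s=b^{s/N,y_s}$. Let $B^s$ be $A[Q_s]$ conjugated by the affine weight $s+k\mapsto y_s\cdot k$. Its coefficients are those of $A$ multiplied by $e^{m\cdot y_s}1_{\{k,k+m\in Q_s\}}$. They are bounded by $CT$, where $T=e^{h(y_s)}=O^*(1)$.

Extend $B^s$ by zero to $\Lambda$. For $j\in Q_s$, let $d_j\in[1,L]$ be the distance from $j$ to $\Lambda\setminus Q_s$. The coefficients of $B^s$ at any $k$ differ from those of $b^s$ by at most $CT(1+|k-j|)/d_j$. Indeed, if $k$ and $k+m$ lie in $Q_s$, the difference is $O(TL/N)=O(T/L)$. Otherwise $|k-j|+|m|\ge d_j$.

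Apply Lemma 5 to $B^s/T$, $b^s/T$ and $\eta/T$, and scale back. Both errors at $j$ are $O^*(1/d_j)$. Now apply (5) to $B^s$ on $Q_s$, with weight $\phi$ minus the affine weight. This gives
$$\begin{aligned}F_\eta(A_\phi[Q_s])\ge{}&L^d\Big[R_\eta(s/N,y_s)+\sum_mJ_m(b^s)\big(\nabla_m\bar\phi(s)-m\cdot y_s\big)\Big]\\&-O^*\Big(\sum_{j\in Q_s}d_j^{-1}\Big(1+\sum_{m\in\Pi}|\nabla_m\phi(j)|\Big)\Big).\end{aligned}$$

*Step 4: summation.* The number $d_j$ depends only on $j-s$, and $\sum_{j\in Q_s}d_j^{-1}\le CL^{d-1}\log L$. So the last errors sum over $s$ to $O^*(nL^{d-1}\log L)$.

Since $J_m(b^s)=O^*(1)$, (12) lets us replace $\nabla_m\bar\phi(s)$ by $m\cdot Y_s$ in the brackets, changing their sum by $O^*(n/L)$. By (10), each bracket then becomes the left side of Lemma 7. Hence
$$L^{-d}\sum_sF_\eta(A_\phi[Q_s])\ge\sum_sR(s/N,Y_s)-Cn\eta\log(1/\eta)-O^*(nN^{-1/3}).$$
Combining this with (11) and (13), and taking the infimum over $\phi$, gives
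$$n^{-1}\Psi_\eta(A)\ge U_*(z)-C\eta\log(1/\eta)-CN^{-\beta}-O^*(N^{-1/3}).$$
If $c_1$ is small and $\eta\ge N^{-c_1}$, the errors are $O(\eta^\beta)$. This proves (7) and Theorem C. ∎
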